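\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assumption}[lem]{Assumption}
\newtheorem{defi}[lem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\ve}{v^\ep}
\newcommand{\n}{\nabla}
\newcommand{\om}{\Omega}
\newcommand{\ombar}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\Pe}{(P^{\ep})}
\newcommand{\Pz}{(P^{0})}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{\mathcal T}
\newcommand{\Hh}{\mathcal H}

\title{Global in time convergence to a propagating front\\ in chemotaxis-growth systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

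\begin{document}

\maketitle

\begin{abstract}
We study the sharp interface limit of a chemotaxis system with porous medium diffusion and logistic growth, in which the signal solves an elliptic or a parabolic equation. The limit is a nonlocal free boundary problem without inclusion principle. Its velocity may change sign, and its drift is in general only log-Lipschitz. We prove that this problem has a unique global solution for every compact initial set. We then prove that the coupled system converges to it on every time interval, through topological changes and contacts with the wall. No condition is imposed on the size or the sign of the chemotactic sensitivity, and the rate is algebraic for nondegenerate data. The same holds for the bistable model of Mimura and Tsujikawa.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the limit $\ep\to0$ in the chemotaxis-growth system
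\[
\Pe\quad\begin{cases}
u_t=\ep\Delta(u^m)-\n\cdot(u\n\chi(v))+\dfrac1\ep f(u)&\text{in }(0,\infty)\times\om\\[3pt]
\tau_\ep v_t=\Delta v+u-\gamma v&\text{in }(0,\infty)\times\om\\[3pt]
\partial_\nu(u^m)=\partial_\nu v=0&\text{on }(0,\infty)\times\partial\om\\[3pt]
u(0,\cdot)=u_0,\quad \tau_\ep v(0,\cdot)=\tau_\ep v_0&\text{in }\om\,.
\end{cases}
\]
The set $\om\subset\R^N$, $N\ge2$, is open, bounded, connected and smooth, with outer normal $\nu$. The constant $\gamma$ is positive and $\chi$ is any function in $C^2(\R)$. We assume that $\tau_\ep\in[0,1]$ and $\tau_\ep\to\tau$; the main examples are $\tau_\ep=0$, $\tau_\ep=\ep$ and $\tau_\ep=1$. Except in Theorem \ref{th:bistable} and Section \ref{s:bistable},
\[
m>1\,,\qquad f(u)=u(1-u)\,.
\]

\begin{assumption}[Initial data]\label{H}
The function $u_0:\ombar\to[0,\infty)$ is bounded, lower semicontinuous and not identically zero. We set $K_0:=\overline{\{u_0>0\}}$. The function $v_0$ belongs to $C^2(\ombar)$ and $\partial_\nu v_0=0$.
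\end{assumption}

In particular $K_0$ need not be convex, connected or smooth, and it may meet $\partial\om$.

\vskip4pt\noindent{\bf Motivation and biological background.}
In $\Pe$, $u$ is the density of a population and $v$ the concentration of a chemical that it secretes and whose gradient it follows, as in the model of Keller and Segel \cite{KS}. Mimura and Tsujikawa \cite{MT} added a fast growth term, with $m=1$ and $f$ bistable, in order to describe aggregation patterns through the motion of their boundaries. The choice $m>1$ models dispersal driven by crowding \cite{GM}, and gives colonies with a sharp edge. Strong chemotaxis destabilizes flat fronts, and simulations then display evolving networks \cite{FMT}. A description of such patterns by an interface equation therefore has to remain valid when parts of the interface collide.

\vskip4pt\noindent{\bf Formal asymptotic analysis.}
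The reaction first drives $u$ close to $0$ or $1$. Across the resulting layer, $\n\chi(v)$ is almost constant. The layer should thus be a travelling wave of $u_t=(u^m)_{xx}+f(u)$, carried by the field $\n\chi(v)$. Let $c>0$ be the minimal speed of these waves, $K_t$ the region where $u\approx1$, and $\Gamma_t$ its boundary. We expect the limit problem
\[
\Pz\quad\begin{cases}
V_n=c+\dfrac{\partial\chi(v)}{\partial n}&\text{on }\Gamma_t\\[5pt]
\tau v_t=\Delta v+\one_{K_t}-\gamma v&\text{in }(0,\infty)\times\om\\[3pt]
\partial_\nu v=0&\text{on }(0,\infty)\times\partial\om\\[3pt]
K_t\big|_{t=0}=K_0,\quad\tau v(0,\cdot)=\tau v_0\,,
\end{cases}
\]
where $n$ is the outer normal of $K_t$ and $V_n$ the velocity of $\Gamma_t$ in that direction. Our purpose is to show that $\Pz$ determines a single evolution for all times, and that $\Pe$ follows it.

\vskip4pt\noindent{\bf Plan.}
Section \ref{s:results} contains the statements. In Section \ref{s:existence} we prove a comparison principle for a given signal, and we solve $\Pe$. Section \ref{s:limit} is devoted to $\Pz$. The formation and the motion of the layers are studied in Sections \ref{s:generation} and \ref{s:motion}, and the convergence is proved in Section \ref{s:proof}. Section \ref{s:bistable} treats the bistable model.

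\section{Results and comments}\label{s:results}

For degenerate diffusion, the convergence was proved in \cite{HKLM} without advection, and by Dkhil \cite{Dkh} and Alfaro and Logak \cite{AL} when $v$ is a given smooth function. The result of \cite{AL} includes an $\mathcal O(\ep)$ bound on the thickness of the layers. It holds for $m\ge2$ and a convex initial support, as long as the interface is smooth and stays away from $\partial\om$. The equation is presented there as a simplification of $\Pe$ with $\tau_\ep=0$ or $\tau_\ep=\ep$.

For linear diffusion and a nearly balanced bistable term, the limit involves the mean curvature. In that setting the coupled elliptic system is treated in \cite{BHLM,A} while the interface is smooth, and convergence for all times is proved in \cite{HHS} when $v$ is given.

Past singularities, the main obstacle for coupled systems is the uniqueness of the limit. For FitzHugh-Nagumo type systems, global weak solutions of the interface problem and global asymptotics go back to \cite{GGI,SS}. Uniqueness was obtained by Barles, Cardaliaguet, Ley and Monteillet \cite{BCLM} when the velocity is a positive function of $v$; see \cite{BLM} for short time results with curvature. There the velocity is Lipschitz in space. In $\Pz$ it involves $\n v$, which is one derivative less regular, and it has no sign. For a related model with a non-Lipschitz velocity, existence is proved in \cite{CLM}. To our knowledge, neither the global uniqueness for $\Pz$ nor the convergence of a coupled chemotaxis-growth system past singularities was known.

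\vskip4pt\noindent{\bf Well-posedness of $\Pz$.}
We use the classical description of first order fronts as reachable sets.

\begin{defi}\label{def:front}
Let $b(t,x)$ be a vector field on $\ombar$. A Lipschitz path $Y$ with values in $\ombar$ is \emph{admissible} if $|Y'(s)-b(s,Y(s))|\le c$ a.e. The \emph{front of $b$ issued from $K_0$} is $K:=\{(t,x):\,x\in K_t\}$, where
\[
K_t:=\{Y(t):\ Y\text{ is admissible on }[0,t],\ Y(0)\in K_0\}\,.
\]
A pair $(K,v)$ is a \emph{solution of $\Pz$} if $v$ solves the linear problem in $\Pz$ and $K$ is the front of $\n\chi(v)$ issued from $K_0$.
\end{defi}

The \emph{interface} $\Gamma$ is the union of $\{0\}\times K_0$ and of the boundary of $K$ relative to $[0,\infty)\times\ombar$. We write $d_H$ for the Hausdorff distance and $Q_T:=(0,T)\times\om$.

\begin{thm}[Global well-posedness of $\Pz$]\label{th:limit}
Let $K_0\subset\ombar$ be any nonempty compact set, and let $c>0$, $\tau\in[0,1]$. Then $\Pz$ has a unique solution $(K,v)$ on $[0,\infty)$. Moreover:
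\begin{enumerate}
\item[(i)] For each $T>0$ there are $C,\alpha>0$ such that the solution issued from any other nonempty compact set $\hat K_0\subset\ombar$ satisfies
\[
\sup_{t\le T}d_H(K_t,\hat K_t)\le C\,d_H(K_0,\hat K_0)^\alpha\,.
\]
\item[(ii)] On bounded time intervals, $\Gamma$ is a bi-Lipschitz image of a Lipschitz graph. The law $V_n=c+\partial_n\chi(v)$ holds at almost every point of $\Gamma\cap\{t>0\}$, for the $N$-dimensional Hausdorff measure.
\item[(iii)] A classical solution of $\Pz$, made of smooth sets $K_t\subset\om$, coincides with $(K,v)$ as long as it exists.
\end{enumerate}
\end{thm}

\vskip4pt\noindent{\bf Convergence.}
Throughout the paper $B(x,r):=\{y\in\ombar:\,|y-x|<r\}$. The flatness of $u_0$ near the edge of its support is measured by
\begin{equation}\label{ell}
\ell_\ep:=\max_{x\in K_0}\dist\Big(x,\big\{y\in\ombar:\ u_0\ge e^{-1/(4\sqrt\ep)}\text{ on }B(y,6\sqrt\ep)\big\}\Big)\,.
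\end{equation}
By lower semicontinuity and compactness, $\ell_\ep\to0$. If $\{u_0>0\}$ is a Lipschitz domain on which $u_0$ is bounded below by a multiple of a power of the distance to its boundary, then $\ell_\ep=\mathcal O(\sqrt\ep)$. This covers the data of \cite{AL}.

Our main result follows. Solutions of $\Pe$ are defined in Section \ref{s:existence}, and $\mathcal N_r(\Gamma)$ is the $r$-neighborhood of $\Gamma$ in time-space.

\begin{thm}[Generation and motion of the layers for all times]\label{th:main}
Let Assumption \ref{H} hold, let $(K,v)$ be the solution of $\Pz$, and let $T>0$ be arbitrary. There are $C,\alpha>0$ such that the following holds for small $\ep>0$, with
\[
\rho_\ep:=C\,(\ep+\ell_\ep+|\tau_\ep-\tau|)^\alpha\,.
\]
Problem $\Pe$ has a solution on $[0,T]$. Every solution $(\ue,\ve)$ satisfies, for all $t\le T$ and a.e. $x$,
\begin{equation}\label{result}
\ue(t,x)\in\begin{cases}
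[0,C]&\text{if }(t,x)\in\mathcal N_{\rho_\ep}(\Gamma)\\
[1-\rho_\ep,1+\rho_\ep]&\text{if }(t,x)\in K\setminus\mathcal N_{\rho_\ep}(\Gamma)\\
\{0\}&\text{if }(t,x)\notin K\cup\mathcal N_{\rho_\ep}(\Gamma)\,,
\end{cases}
\end{equation}
and
\begin{equation}\label{result2}
\sup_{2\sqrt\ep\le t\le T}d_H(\supp\ue(t),K_t)\le\rho_\ep\,,\qquad\int_0^T\|\ve-v\|_{C^1(\ombar)}\,dt\le\rho_\ep\,.
\end{equation}
\end{thm}

Since $\Gamma$ is closed and has measure zero, we deduce the following.

\begin{cor}[Convergence]
As $\ep\to0$, $\ue\to\one_K$ locally uniformly outside $\Gamma$, and in $L^p(Q_T)$ for all finite $p$ and $T$.
\end{cor}

After a rescaling of time, the model of \cite{MT} is $\Pe$ with $\tau_\ep=\mathcal O(\ep)$ and
\begin{equation}\label{MT}
m=1\,,\qquad f(u)=u(1-u)(u-a_*)\,,\qquad0<a_*<1/2\,.
\end{equation}
The next result justifies, at leading order and for all times, the interface equation derived formally in that paper.

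\begin{thm}[The Mimura-Tsujikawa model]\label{th:bistable}
Assume \eqref{MT} and let $c=\sqrt2\,(\frac12-a_*)$. Let $v_0$ be as in Assumption \ref{H}. Let $u_0\ge0$ be continuous on $\ombar$, and assume that $K_0:=\{u_0\ge a_*\}$ is nonempty and is the closure of $\{u_0>a_*\}$. Define $\ell_\ep\to0$ as in Section \ref{s:bistable}. Then the existence statement of Theorem \ref{th:main} and the estimate on $\ve-v$ hold. So does \eqref{result} for $\ep(\ln\ep)^2\le t\le T$, with $\{0\}$ replaced by $[0,\rho_\ep]$.
\end{thm}

The exponent $\alpha$ depends on $T$ and is not claimed to be optimal. In particular we do not recover the $\mathcal O(\ep)$ thickness of \cite{AL}.

Let us describe the two main points of the proofs. The first is an estimate of Yudovich type \cite{Y} for $\Pz$. Suppose that two fronts are at distance $d$. To close an Osgood inequality, their drifts must differ by at most $d|\ln d|$, and the volume between the fronts alone does not give this. However, a front always advances relative to the drift. In Lagrangian coordinates it is therefore described by a Lipschitz arrival time, as are the monotone fronts of \cite{BCLM}. We use this at every scale, and obtain the required bound after integration in time along an arbitrary Lipschitz path (Lemma \ref{lem:key}). No regularity of $K_0$ is needed.

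The second point is that $\ue$ follows the front of its own drift, uniformly over all signals with bounded source (Proposition \ref{prop:given}). We prove this by comparison on small balls, in the spirit of \cite{BS}. When $\tau_\ep>0$ the divergence of such a drift may be unbounded. We remove it by a nonlinear version of the familiar substitution $u\mapsto ue^{\mathrm{const}\cdot\chi(v)}$ (Lemma \ref{lem:barrier}).

\section{Comparison principle, existence for $\Pe$}\label{s:existence}

From now on $T$ is fixed. The letters $C$ and $\alpha$ denote positive constants that may change from line to line. They never depend on $\ep$ or on $\tau\in[0,1]$, and $\ep$ is always small. We set
\[
h:=\sqrt\ep\,,\qquad\de:=h(\ln\ep)^2\,,\qquad\omega(r):=r\big(1+\max(0,-\ln r)\big)\,.
\]
The function $\omega$ is increasing and $\omega(h)=o(\de)$. We use Osgood's lemma in the following form: if $0\le d(t)\le d_0+C\int_0^t\omega(d)$ on a bounded interval and $d_0\le C$, then $d\le Cd_0^\alpha$. The same conclusion holds for sequences with $d_{i+1}\le d_i+Cs_i\omega(d_i)$ and $\sum s_i\le C$.

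Fix $\beta\in C^\infty(\ombar)$ and $\kappa>0$ such that $|\n\beta|\le1$ and
\begin{equation}\label{wall}
\n\beta(x)=\nu(x)\,,\qquad(y-x)\cdot\nu(x)\le\kappa|y-x|^2\qquad(x\in\partial\om,\ y\in\ombar)\,.
\end{equation}

\subsection{The signal}

Let $G(\sigma,x,y)$ be the Neumann heat kernel of $\om$ multiplied by $e^{-\gamma\sigma}$. For $j=0,1,2$ and all $\sigma>0$,
\begin{equation}\label{gauss}
|D_x^jG(\sigma,x,y)|\le C\sigma^{-\frac{N+j}2}\exp\Big(-\frac{\gamma\sigma}2-\frac{|x-y|^2}{C\sigma}\Big)\,.
\end{equation}
See \cite{EI} for $\sigma\le1$; the case $\sigma>1$ follows from the semigroup property. For a bounded function $q$ on $(-\infty,T]\times\om$, put
\begin{equation}\label{signal}
v_\tau[q](t,x):=\int_0^\infty\!\!\int_\om G(\sigma,x,y)\,q(t-\tau\sigma,y)\,dy\,d\sigma\,,\qquad b_\tau[q]:=\n\chi(v_\tau[q])\,.
\end{equation}
Then $v=v_\tau[q]$ solves $\tau v_t=\Delta v+q-\gamma v$ with $\partial_\nu v=0$, and $\tau v_t$, $D^2v$ are locally in $L^p$ for all $p<\infty$ \cite{LSU}. A source given on $Q_T$ is always extended to $t<0$ by $\gamma v_0-\Delta v_0$, which enforces $\tau v(0)=\tau v_0$. In this subsection the constants depend on a bound for the sources.

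We call \emph{drift} a field $b$ on $[0,T]\times\ombar$, measurable in $t$, such that
\begin{equation}\label{drift}
|b|\le L\,,\qquad|b(t,x)-b(t,y)|\le L\,\omega(|x-y|)\,,\qquad b\cdot\nu=0\text{ on }\partial\om\,.
\end{equation}
Since $\int_0^\infty e^{-\gamma\sigma/2}\min(\sigma^{-1/2},r\sigma^{-1})\,d\sigma\le C\omega(r)$, \eqref{gauss} shows that $b_\tau[q]$ is a drift, with $L$ independent of $\tau$. It also gives, as $G_\sigma=\Delta_xG-\gamma G$,
\begin{equation}\label{timereg}
\tau|v(t,x)-v(s,x)|\le C|t-s|^{1/2}\,.
\end{equation}

Let $v,b$ correspond to $(\tau,q)$ and $\hat v,\hat b$ to $(\hat\tau,\hat q)$. Set $g_r(x):=r^{-N}e^{-|x|^2/(Cr^2)}$. With $\sigma=r^2$, \eqref{gauss} yields
\begin{multline}\label{diff}
\big(|v-\hat v|+|\n v-\n\hat v|+|b-\hat b|\big)(t,x)\\
\le C\int_0^\infty e^{-\gamma r^2/4}\int_\om g_r(x-y)\,\big|q(t-\tau r^2,y)-\hat q(t-\hat\tau r^2,y)\big|\,dy\,dr\,.
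\end{multline}
For bounded $F$, H\"older's inequality gives $\|g_r*F\|_\infty\le Cr^{-1/2}\|F\|_{L^1}^{1/(2N)}$. Write $\|b\|_*:=\int_0^T\|b(t)\|_\infty\,dt$. We obtain
\begin{equation}\label{holder}
\int_0^T\|v-\hat v\|_{C^1}\,dt+\|b-\hat b\|_*\le C\big(\|q-\hat q\|_{L^1(Q_T)}+|\tau-\hat\tau|\big)^{\frac1{2N}}
\end{equation}
for sources given on $Q_T$, provided that either $\tau=\hat\tau$ or
\begin{equation}\label{transl}
\int_{-\infty}^T\|\hat q(t)-\hat q(t-s)\|_{L^1(\om)}\,dt\le Cs\qquad\text{for all }s>0\,.
\end{equation}

Finally, a drift $b$ has, for small $r>0$, a regularization $b_r$, smooth in $x$, with
\begin{equation}\label{reg}
|b_r-b|\le C\omega(r)\,,\qquad|Db_r|\le C|\ln r|\,,\qquad b_r\cdot\nu=0\text{ on }\partial\om\,.
\end{equation}
Indeed, extend $b$ by the nearest point projection onto $\ombar$ and mollify it at scale $r$. The result $\bar b$ satisfies $|\bar b\cdot\n\beta|\le C\omega(r)$ within distance $r$ of $\partial\om$. It suffices to subtract $(\bar b\cdot\n\beta)\n\beta$ times a cut-off function of this layer. Letting $r\to0$, we see that through each point of $[0,T]\times\ombar$ there passes an integral curve of $b$, which stays in $\ombar$.

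\subsection{Comparison for a given drift}

Given a drift $b$, consider
\begin{equation}\label{scalar}
\mathcal L[u]:=u_t-\ep\Delta(u^m)+\n\cdot(ub)-\ep^{-1}f(u)=0\,,\qquad\partial_\nu(u^m)=0\,.
\end{equation}

\begin{defi}
A sub-solution of \eqref{scalar} on a time interval is a bounded function $u\ge0$, weakly continuous in $t$ with values in $L^2(\om)$, such that $u^m\in L^2_tH^1_x$ and
\[
\Big[\int_\om u\varphi\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\om\Big(u\varphi_t-\ep\n u^m\cdot\n\varphi+ub\cdot\n\varphi+\ep^{-1}f(u)\varphi\Big)
\]
for all $t_1<t_2$ and all $0\le\varphi\in H^1((t_1,t_2)\times\om)$. Super-solutions and solutions are defined with $\ge$ and $=$. A solution of $\Pe$ is a pair $(u,v_{\tau_\ep}[u])$, where $u(0)=u_0$ and $u$ solves \eqref{scalar} with $b=b_{\tau_\ep}[u]$.
\end{defi}

\begin{lem}[Comparison principle]\label{lem:comp}
If a sub-solution $u^-$ and a super-solution $u^+$ satisfy $u^-\le u^+$ at time $t_1$, they do so at all later times.
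\end{lem}

\begin{proof}
We adapt the duality argument of \cite{ACP}. Let $w=u^--u^+$ and write $\ep((u^-)^m-(u^+)^m)=Aw$, with $A\ge0$ bounded. Take smooth $A_j>0$ with $(A-A_j)/\sqrt{A_j}\to0$ in $L^2$. Let $\lambda$ be a Lipschitz constant of $f/\ep$ on an interval containing the values of $u^\pm$. Solve backward
\[
\varphi_t+A_j\Delta\varphi+b_r\cdot\n\varphi=\lambda\varphi\,,\qquad\partial_\nu\varphi=0\,,\qquad\varphi(t_2)=\varphi_2\in C_c^\infty(\om;[0,1])\,.
\]
Then $0\le\varphi\le1$. As $b_r\cdot\nu=0$, integration by parts gives $|\int b_r\cdot\n\varphi\,\Delta\varphi|\le C|\ln r|\int|\n\varphi|^2$. Multiplying the equation by $\Delta\varphi$, we get
\[
\sup_t\int|\n\varphi|^2+\iint A_j|\Delta\varphi|^2\le C(\varphi_2)\,r^{-C(t_2-t_1)}\,.
\]
With $\varphi$ as a test function,
\[
\int w(t_2)\varphi_2\le\iint w(A-A_j)\Delta\varphi+\iint w\,(b-b_r)\cdot\n\varphi+2\lambda\iint w_+\,.
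\]
Let $j\to\infty$, and then $r\to0$. By \eqref{reg} the first two terms on the right vanish if $C(t_2-t_1)\le1$. Hence $\int w_+(t_2)\le2\lambda\iint w_+$ for such $t_2$, and $w_+=0$ by Gronwall's lemma. We conclude by iteration.
\end{proof}

\subsection{A change of unknown}\label{ss:change}

Put $k:=m-1$ and $M:=2(2+\|u_0\|_\infty^k)^{1/k}$. Until the end of Section \ref{s:proof}, all sources satisfy $|q|\le M+\|\gamma v_0-\Delta v_0\|_\infty$. This fixes $L$.

Let $v=v_\tau[q]$, $\psi=\chi(v)$ and $b=\n\psi$. Then
\[
\tau\psi_t-\Delta\psi=\chi'(v)(q-\gamma v)-\chi''(v)|\n v|^2=\mathcal O(1)\,.
\]
Let $\bar\psi(t):=\ep^{-1}\int_{t-\ep}^t\psi$ and $z:=\tau(\psi-\bar\psi)$. By \eqref{timereg}, $\tau\bar\psi_t=\mathcal O(1/h)$. Averaging the equation for $\psi$ then gives $\Delta\bar\psi=\mathcal O(1/h)$. Therefore
\begin{equation}\label{z}
\begin{gathered}
z=\mathcal O(h)\,,\qquad\n z=\mathcal O(1)\,,\qquad\partial_\nu z=0\,,\\
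z_t=\Delta\psi+\mathcal O(1/h)\,,\qquad\Delta z=\tau\Delta\psi+\mathcal O(1/h)\,.
\end{gathered}
\end{equation}
This includes the case $\tau=0$, where $z=0$ and $\Delta\psi$ is bounded.

The pressure of a density $w$ is $P=P_*w^k$, with $P_*:=m/k$. Let $F(P):=kP(1-(P/P_*)^{1/k})$, a locally Lipschitz function on $[0,\infty)$, and
\[
\Hh[P]:=\ep(P_t+b\cdot\n P)-\ep^2kP\Delta P-\ep^2|\n P|^2-F(P)\,.
\]
Where $w>0$ we have
\begin{equation}\label{pressure}
\ep m w^{k-1}\mathcal L[w]=\Hh[P]+\ep kP\Delta\psi\,.
\end{equation}
To remove the last term, let $\Lambda$ be the branch through $0$ of the inverse of $P\mapsto Pe^{-\ep k\tau P}$, and define
\[
\Theta(W,z):=\Lambda(We^{-kz})\,,\qquad\T W:=\big(\Theta(W,z)/P_*\big)^{1/k}\,.
\]
For bounded $W\ge0$ we have $\T W=(W/P_*)^{1/k}(1+\mathcal O(h))$.

\begin{lem}[Criterion for sub- and super-solutions]\label{lem:barrier}
For each $A>0$ there is $C_0$ with the following property. Let $W:[t_1,t_2]\times\ombar\to[0,A]$ be Lipschitz, with $D_x^2W$ bounded on $\{W>0\}$ and $|\{0<W<s\}|=\mathcal O(s)$ as $s\to0$; these three bounds may depend on $\ep$. Assume that, on $\{W>0\}$, we have $\pm\partial_\nu W\ge0$ and
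\begin{equation}\label{strict}
\pm\Hh[W]\ge C_0h\,\mathcal R[W]\,,\qquad\mathcal R[W]:=W+\ep^2|\n W|^2+\ep^2W|\Delta W|\,.
\end{equation}
Then $\T W$ is a super-solution (sign $+$) or a sub-solution (sign $-$) of \eqref{scalar}.
\end{lem}

\begin{proof}
On bounded sets $\Lambda'=1+\mathcal O(\ep)$ and $\Lambda''=\mathcal O(\ep)$. Hence $P:=\Theta(W,z)$ satisfies $P=W(1+\mathcal O(h))$, and
\[
\Theta_W=1+\mathcal O(h)\,,\quad\Theta_{WW}=\mathcal O(\ep)\,,\quad\Theta_{Wz}=\mathcal O(1)\,,\quad|\Theta_z|+|\Theta_{zz}|=\mathcal O(W)\,.
\]
By \eqref{z},
\begin{align*}
P_t&=\Theta_WW_t+\Theta_z\Delta\psi+\mathcal O(W/h)\,,\qquad\n P=\Theta_W\n W+\mathcal O(W)\,,\\
\Delta P&=\Theta_W\Delta W+\tau\Theta_z\Delta\psi+\mathcal O(\ep|\n W|^2+|\n W|+W/h)\,.
\end{align*}
The coefficient of $\ep\Delta\psi$ in \eqref{pressure} is thus $(1-\ep k\tau P)\Theta_z+kP$. It vanishes, as we see by differentiating $\ln\Theta-\ep k\tau\Theta=\ln W-kz$ with respect to $z$. The other terms give, for $w=\T W$,
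\[
\ep mw^{k-1}\mathcal L[w]=\Theta_W\Hh[W]+\mathcal O(h)\,\mathcal R[W]\,.
\]
So $\pm\mathcal L[w]\ge0$ a.e. on $\{W>0\}$ if $C_0$ is large, and $\pm\partial_\nu w^m\ge0$.

To obtain the weak inequality, multiply by $\varphi\min(1,(jW-1)_+)$, with $\varphi\ge0$ smooth, and integrate by parts. We have $\n w^m=w\n P$ with $\n P$ bounded. The terms with a derivative on the cut-off are therefore at most $C_\ep\,j\iint_{\{0<W<2/j\}}w=\mathcal O(j^{-1/k})$, and they disappear as $j\to\infty$.
\end{proof}

As a first application take $W=P_*a(t)$, with $a=1+\de+\|u_0\|_\infty^ke^{-t/(2\ep)}$. Since $ka(a^{1/k}-1)\ge a-1$, we have $\Hh[W]\ge P_*\de/2$, whereas $\mathcal R[W]\le C$. Consequently every solution of \eqref{scalar} with $u(0)\le\|u_0\|_\infty$ satisfies
\begin{equation}\label{upper}
u\le M/2\quad\text{for }t\ge0\,,\qquad u\le1+C\de\quad\text{for }t\ge\de h\,.
\end{equation}

\begin{lem}[Existence and uniform bound]\label{lem:exist}
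For small $\ep$, Problem $\Pe$ has a solution on $[0,T]$, and every solution satisfies $\ue\le M$.
\end{lem}

\begin{proof}
Let $0\le q\le M$ on $Q_T$. Approximate the extended source by smooth ones, and $u_0$ by smooth positive compatible data, keeping the same bounds. The corresponding problems \eqref{scalar} have positive classical solutions \cite{LSU}, which satisfy \eqref{upper}. Testing with $u^m$ bounds $u^m$ in $L^2_tH^1_x$, hence $u_t$ in $L^2_t(H^1_x)'$, and this gives compactness in $L^1(Q_T)$. We obtain a solution $u\le M/2$ of \eqref{scalar} with $b=b_{\tau_\ep}[q]$ and $u(0)=u_0$. It is unique by Lemma \ref{lem:comp}. The same bounds, \eqref{holder} and uniqueness show that $q\mapsto u$ is compact and continuous in $L^1(Q_T)$. Schauder's theorem gives a solution of $\Pe$.

Now take any solution, and let $t_0$ be maximal such that $\ue\le M$ on $[0,t_0]$. The drift on $[0,t_0]$ only depends on the source up to time $t_0$, so $\ue(t_0)\le M/2$ by \eqref{upper}. Suppose $t_0<T$. For $l\ge M/2$, let $E_l$ be the subset of $(t_0,t_0+s)\times\om$ where $\ue>l$. The equation is uniformly parabolic there. Testing with $(\ue-l)_+$ and using the parabolic Sobolev inequality, we get
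\[
(l'-l)^2|E_{l'}|^{N/(N+2)}\le C'|E_l|\qquad(l'>l)\,,
\]
with $C'$ depending on the solution but not on $s$. Stampacchia's lemma gives $\ue\le M/2+C''s^{1/(N+2)}$ on $[t_0,t_0+s]$. For small $s$ this contradicts the choice of $t_0$.
\end{proof}

\section{The limit problem}\label{s:limit}

In the first two subsections $b$ is any drift, extended by $0$ for $t>T$, and $K$ is its front issued from a nonempty compact set $K_0$. Uniform limits of admissible paths are admissible, so $K$ is closed. An admissible path can be continued by an integral curve, so
\begin{equation}\label{lipK}
d_H(K_t,K_s)\le(L+c)|t-s|\,.
\end{equation}

\subsection{The arrival time}

For $x\ne y$ in $\ombar$ let
\[
\mathbf e(x,y):=\frac{y-x-\kappa|y-x|^2\,\n\beta(x)}{|y-x|+\kappa|y-x|^2}\,.
\]
By \eqref{wall}, $|\mathbf e|\le1$, and $\mathbf e\cdot\nu(x)\le0$ if $x\in\partial\om$. Moreover $\mathbf e\cdot\frac{y-x}{|y-x|}\ge1-2\kappa|y-x|$. Following the field $\mathbf e(\cdot,y)$ from $x$, we see that for all $x,y\in\ombar$ and $l>0$ there is $x'\in\ombar$ with
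\begin{equation}\label{move}
|x'-x|\le l\,,\qquad|x'-y|\le\big(|x-y|-l+2\kappa l|x-y|\big)_+\,.
\end{equation}
(Take $x'=x$ if $x=y$ or $2\kappa|x-y|\ge1$.)

\begin{lem}[Distance from a path to the front]\label{lem:pursuit}
Let $Y$ be a Lipschitz path in $\ombar$ and $D(t):=\dist(Y(t),K_t)$. Then $D$ is Lipschitz and
\[
D'\le|Y'-b(t,Y)|-c+C\omega(D)\qquad\text{a.e. on }\{D>0\}\,.
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{lipK}. Let $D(t)>0$. Starting at time $t$ from a point of $K_t$ nearest to $Y(t)$, solve $X'=b(s,X)+c\,\mathbf e(X,Y(s))$ for a short time. The field does not point outward on $\partial\om$, so there is a solution in $\ombar$ (replace $b$ by $b_r$ and let $r\to0$). It is admissible. Hence $D(s)\le|Y-X|(s)$, with equality at $s=t$, and
\[
|Y-X|'\le|Y'-b(s,Y)|+L\omega(|Y-X|)-c+2c\kappa|Y-X|\,.
\]
This proves the inequality whenever $D'(t)$ exists and $t$ is a Lebesgue point of $|Y'-b(\cdot,Y)|$.
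\end{proof}

Fix $r_*>0$, independent of $b$, such that $|b_{r_*}-b|\le c/4$. Let $\Phi_t:\ombar\to\ombar$ be the flow of $b_{r_*}$, with $\Phi_0$ the identity. The map $(t,y)\mapsto(t,\Phi_t(y))$ is bi-Lipschitz, with uniform constants.

\begin{lem}[Arrival time]\label{lem:theta}
There is a function $\theta:\ombar\to[0,C]$, with Lipschitz constant at most $C$, such that
\begin{equation}\label{theta}
\Phi_t(y)\in K_t\iff\theta(y)\le t\,,\qquad\theta(y)\le t+C\dist(\Phi_t(y),K_t)\,.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:pursuit} to $Y(t)=\Phi_t(y)$. There is $d_*>0$ such that $D'\le-c/2$ a.e. on $\{0<D\le d_*\}$. Thus $D$ stays zero after its first zero $\theta(y)$, and $\theta(y)\le t+2D(t)/c$ if $D(t)\le d_*$. Since $b=0$ for $t>T$ and $\om$ is connected, $\theta\le C$. This covers the case $D(t)>d_*$. Finally, taking $t=\theta(y')$ in \eqref{theta} gives $\theta(y)-\theta(y')\le C|\Phi_t(y)-\Phi_t(y')|\le C|y-y'|$.
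\end{proof}

\subsection{The field generated by a thin strip}

Fix $t\le T$ and a nondecreasing function $d:[0,t]\to[0,\infty)$. Consider the strip
\[
S:=\{(s,x)\in[0,t]\times\ombar:\ 0<\dist(x,K_s)\le d(s)\}\,.
\]
If $(s,\Phi_s(y))\in S$, then $s<\theta(y)\le s+Cd(s)$ by \eqref{theta}. Hence, for all $y$ and all $t'\le t$,
\begin{equation}\label{sojourn}
\big|\{s\le t':\ (s,\Phi_s(y))\in S\}\big|\le Cd(t')\,.
\end{equation}
In particular
\begin{equation}\label{volume}
|S|\le Cd(t)\,.
\end{equation}
We need to make the coefficient of $d(t)$ small. In the next two lemmas $E\subset\ombar$ is a fixed compact set with $d_H(K_0,E)\le d(0)$. The constants $C_\eta$ depend on $\eta$ and $E$, but not on $K_0$, $b$, $d$ or $t$.

\begin{lem}[Volume of the strip]\label{lem:volume}
The sets $\{\theta=s\}$, $s>0$, have measure zero. For every $\eta>0$,
\[
|S|\le\eta\,d(t)+C_\eta\Big(d(0)+\int_0^td\Big)\,.
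\]
\end{lem}

\begin{proof}
For small $\sigma>0$ let $Z:=\{y\in\ombar:\,|\theta(y)-t|\le\sigma\}$. Suppose first that $t\ge\sqrt\sigma$. We show that $Z$ is porous. Let $y\in Z$ and $4\sigma\le r\le\sqrt\sigma/2$. Take an admissible path from $K_0$ which reaches $\Phi_{\theta(y)}(y)$ at time $\theta(y)$. Its position at time $\theta(y)-r$ is $\Phi_{\theta(y)-r}(y')$ for some $y'$ with $|y'-y|\le Cr$, and $\theta(y')\le t+\sigma-r$. Since $\theta$ is Lipschitz, the ball of $\R^N$ with center $y'$ and radius $r/C$ does not meet $Z$.

It follows that there is an integer $j\ge2$, independent of $\sigma$, with the following property. If a cube with side between $C\sigma$ and $\sqrt\sigma$ is cut into $j^N$ equal cubes, one of them does not meet $Z$. Iterating over these scales gives $|Z|\le C\sigma^\alpha$. This proves the first claim.

If $t<\sqrt\sigma$, then $Z$ lies within $C\sqrt\sigma$ of $K_0$. So in both cases, provided $d(0)\le\sigma$,
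\[
|Z\setminus E|\le\mu(\sigma):=C\sigma^\alpha+\big|\{0<\dist(\cdot,E)\le C\sqrt\sigma\}\big|\,,
\]
and $\mu(\sigma)\to0$ as $\sigma\to0$.

Let $C_*\ge1$ be a common bound for the constants in \eqref{theta} and \eqref{sojourn} and for the Jacobians of $\Phi_s$. Choose $\sigma$ with $C_*^2\mu(\sigma)\le\eta$, and then $0<\sigma'\le\sigma$ with $\sigma'|\om|\le\eta\sigma/C_*$. By \eqref{sojourn}, the part of $S$ where $s\le t-\sigma'$, if not empty, has measure at most $Cd(t-\sigma')\le\frac C{\sigma'}\int_0^td$. Let $S'$ be the remaining part.

If $C_*d(t)>\sigma$, then $|S'|\le\sigma'|\om|\le\eta d(t)$. If $C_*d(t)\le\sigma$, then $(s,\Phi_s(y))\in S'$ forces $y\in Z$. The points $y\in Z\setminus E$ contribute at most $C_*^2\mu(\sigma)d(t)\le\eta d(t)$. For $y\in E$ we have $s<\theta(y)\le Cd(0)$ by \eqref{theta}, so these points contribute at most $Cd(0)$.
\end{proof}

\begin{lem}[The strip seen from a path]\label{lem:key}
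Let
\[
I(r):=\sup_Y\iint_Sg_r(x-Y(s))\,dx\,ds\,,
\]
the supremum being over Lipschitz paths $Y:[0,t]\to\ombar$ with $|Y'|\le L+c$. For every $\eta\in(0,1)$,
\[
\int_0^\infty e^{-\gamma r^2/4}I(r)\,dr\le C\eta\,d(t)+C_\eta\Big(d(0)+\int_0^t\omega(d)\Big)\,,
\]
where $C$ does not depend on $\eta$.
\end{lem}

\begin{proof}
Clearly $I(r)\le C$ and $I(r)\le r^{-N}|S|$. We claim that also
\begin{equation}\label{scale}
I(r)\le C\Big(d(t)+\frac1r\int_0^td\Big)\,.
\end{equation}
Let $t_i:=t-ir$, for the integers $i\ge0$ such that $t_i>0$. For $s\in[t_i-r,t_i]$, $s\ge0$, the vector $\Phi_s(y)-Y(s)$ is within $Cr$ of its value at $t_i$. Hence
\[
g_r(\Phi_s(y)-Y(s))\le Cg_{2r}(\Phi_{t_i}(y)-Y(t_i))\,,
\]
and the integral of the right-hand side in $y$ is bounded. By \eqref{sojourn}, this time interval contributes at most $Cd(t_i)$. For $i\ge1$ we have $d(t_i)\le\frac1r\int_{t_i}^{t_{i-1}}d$. Summation gives \eqref{scale}.

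We may assume $d(t)>0$. The range $r\le\eta d(t)$ contributes at most $C\eta d(t)$. The range $r\ge\eta$ contributes at most $C\eta^{-N}|S|$, to which we apply Lemma \ref{lem:volume} with $\eta^{N+1}$ in place of $\eta$. If $d(t)<1$, there remains the range $\eta d(t)<r<\eta$. By \eqref{scale} it contributes at most
\[
C\eta\,d(t)+C\ln\frac1{d(t)}\int_0^td\le C\eta\,d(t)+C\int_0^t\omega(d)\,,
\]
because $d$ is nondecreasing.
\end{proof}

\subsection{Proof of Theorem \ref{th:limit}}

We prove a stability estimate which also applies to approximate solutions.

\begin{prop}[Stability]\label{prop:stab}
Let $K$ and $\hat K$ be the fronts of two drifts $b$ and $\hat b$, issued from $K_0$ and $\hat K_0$. Let
\[
\mathcal E:=d_H(K_0,\hat K_0)+\|b-b_\tau[\one_K]\|_*+\|\hat b-b_\tau[\one_{\hat K}]\|_*\,.
\]
Then $\sup_{t\le T}d_H(K_t,\hat K_t)\le C\mathcal E^\alpha$. The constants depend on $K_0$ and $L$, but not otherwise on $b$, $\hat b$, $\hat K_0$ or $\tau$.
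\end{prop}

\begin{proof}
Let $d(t):=\sup_{s\le t}d_H(K_s,\hat K_s)$. Fix $t$, and let $S$, $\hat S$ be the strips of $K$, $\hat K$ associated with $d$. Up to time $t$ we have $|\one_K-\one_{\hat K}|\le\one_S+\one_{\hat S}$.

Let $Y$ be admissible for $\hat b$, with $Y(0)\in\hat K_0$. Since $\dist(Y(s),K_s)\le d(s)$, Lemma \ref{lem:pursuit} gives
\[
\dist(Y(t),K_t)\le\mathcal E+C\int_0^t\omega(d)+\int_0^t\big|b_\tau[\one_K]-b_\tau[\one_{\hat K}]\big|(s,Y(s))\,ds\,.
\]
Insert \eqref{diff} in the last integral and, for fixed $r$, translate the time by $\tau r^2$. The two sources agree for negative times, and the path $s\mapsto Y(\min(s+\tau r^2,t))$ has speed at most $L+c$. The integral is thus at most $C\int_0^\infty e^{-\gamma r^2/4}(I+\hat I)(r)\,dr$, where $\hat I$ corresponds to $\hat S$. We apply Lemma \ref{lem:key} to both fronts with $E=K_0$, and find
\[
\dist(Y(t),K_t)\le C\eta\,d(t)+C_\eta\Big(\mathcal E+\int_0^t\omega(d)\Big)\,.
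\]
The same holds with the two fronts exchanged. The right-hand side is nondecreasing in $t$, so it bounds $d(t)$. Choose $\eta$ with $C\eta\le1/2$ and apply Osgood's lemma.
\end{proof}

Uniqueness and assertion $(i)$ follow at once.

\vskip4pt\noindent{\bf Existence.}
To $q\in L^1(Q_T)$ with $0\le q\le1$, associate the indicator function of the front of $b_\tau[q]$ issued from $K_0$. By \eqref{volume}, the $L^1(Q_T)$ distance between two such indicators is at most $C\sup_td_H(K_t,\hat K_t)$. The map is therefore continuous, by \eqref{holder}, Lemma \ref{lem:pursuit} and Osgood's lemma. Its range is relatively compact, by \eqref{lipK} and the Arzel\`a-Ascoli theorem. Schauder's theorem gives a solution on $[0,T]$. Since $T$ is arbitrary, uniqueness yields a solution on $[0,\infty)$.

\vskip4pt\noindent{\bf Proof of $(ii)$.}
For $t<T$, $\Gamma$ is the image of the graph of $\theta$ under $(t,y)\mapsto(t,\Phi_t(y))$. By the first claim of Lemma \ref{lem:volume}, $t\mapsto\one_{K_t}$ is continuous in $L^1(\om)$ for $t>0$. Hence $b=b_\tau[\one_K]$ is continuous and $\Phi$ is $C^1$ for $0<t<T$.

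Let $\vartheta(t,x):=\theta(\Phi_t^{-1}(x))-t$, so that $K=\{\vartheta\le0\}$. By Rademacher's theorem, almost every $(t,x)\in\Gamma$ with $0<t<T$ is a point of differentiability of $\vartheta$, with $x\in\om$. The differential is not zero, since $\vartheta$ decreases at unit rate along $\Phi$. All admissible paths leaving $(t,x)$ remain in $K$, so $\vartheta_t+b\cdot\n\vartheta+c|\n\vartheta|\le0$ at this point. Some admissible path arrives at $(t,x)$ within $K$, which gives the reverse inequality. Thus $\n\vartheta\ne0$ and $V_n=-\vartheta_t/|\n\vartheta|=c+b\cdot n$.

\vskip4pt\noindent{\bf Proof of $(iii)$.}
Let $\tilde d$ be the signed distance to the interface of a classical solution, negative inside, and let $b$ be its drift. Near the interface, $|\tilde d_t+b\cdot\n\tilde d+c|\le L\omega(|\tilde d|)$. By Osgood's lemma, an admissible path cannot leave $\{\tilde d\le0\}$. Conversely, extend $\n\tilde d$ from a neighborhood of the interface to a smooth field $\tilde n$, with $|\tilde n|\le1$ and $\tilde n=0$ near $\partial\om$. The integral curves of $b+c\tilde n$ are admissible, and by Osgood's lemma they cannot cross the interface. Following them backward joins any point of $\{\tilde d\le0\}$ to $K_0$. So the classical solution satisfies Definition \ref{def:front}, and uniqueness applies.\qed

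\section{Emergence of the transition layers}\label{s:generation}

In this section and the next, $b=b_\tau[q]$ for an arbitrary $\tau\in[0,1]$ and an arbitrary source $0\le q\le M$ on $Q_T$. We denote by $u$ the solution of \eqref{scalar} with $u(0)=u_0$.

\subsection{A distance adapted to the drift and to the wall}

Let $X$ be an integral curve of $b$, and $R:=c+6$. Take a smooth function $\zeta$ with $0\le\zeta'\le1$, equal to the identity on $[1,R]$, and constant on $(-\infty,\frac12]$ and on $[R+1,\infty)$. Define
\[
\varrho_0(t,x):=|x-X(t)|+(R+2)\kappa h\,\big(\beta(x)-\beta(X(t))\big)\,,\qquad\varrho:=h\,\zeta(\varrho_0/h)\,.
\]
We have $\varrho_0=|x-X|(1+\mathcal O(h))$. So $h/3\le|x-X|\le(R+2)h$ wherever $\zeta'(\varrho_0/h)\ne0$. Using \eqref{wall} and \eqref{drift}, we obtain
\begin{equation}\label{rho}
\begin{gathered}
\partial_\nu\varrho\ge0\,,\qquad|\varrho_t+b\cdot\n\varrho|\le C\omega(h)\,,\qquad\ep|\Delta\varrho|\le Ch\,,\\
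|\n\varrho|\le1+Ch\,,\qquad|\n\varrho|=1+\mathcal O(h)\ \text{ where }h<\varrho<Rh\,.
\end{gathered}
\end{equation}

\subsection{Growth from a small density}

\begin{lem}[Emergence]\label{lem:gen}
Let $\mu_0:=\frac14\,5^{-1/k}$. If $u_0\ge e^{-1/(4h)}$ on $B(X(0),6h)$, then $u(h)\ge\mu_0$ on $B(X(h),2h)$.
\end{lem}

\begin{proof}
For $0\le t\le h$ let
\[
W:=P_*2^{-k}e^{k(t-h)/(4\ep)}\,\frac{(5h-t-\varrho)_+}{5h}\,.
\]
Since $W\le P_*2^{-k}$, we have $F(W)\ge kW/2$. On $\{W>0\}$, \eqref{rho} gives $\partial_\nu W\le0$, $\ep(W_t+b\cdot\n W)\le kW/4$ and $\ep^2|\Delta W|\le C\ep$. Hence
\[
\Hh[W]\le-\frac k8W-\ep^2|\n W|^2\le-C_0h\,\mathcal R[W]\,,
\]
and $\T W$ is a sub-solution by Lemma \ref{lem:barrier}. At $t=0$ it is supported in $B(X(0),6h)$ and is at most $e^{-1/(4h)}$. At $t=h$ we have $W\ge P_*2^{-k}/5$ on $B(X(h),2h)$. We conclude by Lemma \ref{lem:comp}.
\end{proof}

\section{The propagating front}\label{s:motion}

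\subsection{Materials}

The wave of minimal speed $c$ is a continuous function $U$, which vanishes on $[0,\infty)$ and is smooth, positive and decreasing on $(-\infty,0)$. It satisfies $(U^m)'(0)=0$ and
\[
(U^m)''+cU'+U(1-U)=0\,,\qquad0<1-U(\xi)\le Ce^{\xi/C}\qquad(\xi<0)\,;
\]
see \cite{ARR} and \cite[Lemma 5.1]{AL}. Its pressure $\Pi:=P_*U^k$ solves
\begin{equation}\label{wave}
k\Pi\Pi''+(\Pi')^2+c\Pi'+F(\Pi)=0\qquad(\xi<0)\,.
\end{equation}
Integrating the equation for $U$ gives $U\Pi'=(U^m)'=-cU+\int_\xi^0f(U)$. Therefore $\Pi'=-c+\mathcal O(|\xi|)$ as $\xi\to0^-$. Letting $\xi\to-\infty$, we also get $c=\int_{-\infty}^0f(U)$, so that $U\Pi'=c(1-U)-\int_{-\infty}^\xi f(U)$. Together with \eqref{wave}, these facts give
\begin{equation}\label{Pi}
|\Pi'|+|\Pi''|\le Ce^{\xi/C}\,,\qquad\Pi+|\Pi'|\ge1/C\qquad(\xi<0)\,.
\end{equation}

\subsection{Sub- and super-solutions}

The next lemma says that, in the frame of the drift, small occupied balls grow and small empty balls shrink at a speed close to $c$. As in \cite{HKLM,AL}, the barriers are multiples of the wave, with a relaxing amplitude in the manner of \cite{FM}.

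\begin{lem}[One step]\label{lem:step}
There is $C_1$ such that the following holds for every integral curve $X$ of $b$ on $[t_0,t_0+s]\subset[0,T]$, with $s\le h$.
\begin{enumerate}
\item[(i)] If $s\ge h/2$ and $u(t_0)\ge\mu_0$ on $B(X(t_0),2h)$, then
\[
u(t_0+s)\ge1-C_1\de\quad\text{on }B\big(X(t_0+s),\,2h+cs-C_1\de h\big)\,.
\]
\item[(ii)] If $u(t_0)=0$ on $B(X(t_0),\,2h+cs+C_1\de h)$, then
\[
u(t_0+s)=0\quad\text{on }B(X(t_0+s),2h)\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_0:=\frac12(\mu_0/2)^k$ and $a_1:=(2M)^k$. Choose $\lambda>0$ such that
\begin{equation}\label{lambda}
ka\min(|a-1|,|a^{1/k}-1|)\ge2\lambda|a-1|\qquad\text{for }a_0\le a\le a_1+2\,.
\end{equation}
Define
\[
a^+:=1+\de+a_1e^{-\lambda(t-t_0)/\ep}\,,\qquad a^-:=1-\de-(1-2a_0)e^{-\lambda(t-t_0)/\ep}\,,
\]
and
\[
W^\pm:=a^\pm(t)\,\Pi(\xi^\pm)\,,\qquad\xi^\pm:=\pm\frac{r^\pm(t)-\varrho}\ep\,,\qquad(r^\pm)'=\mp(ca^\pm\pm\de)\,.
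\]
Since $\int_{t_0}^{t_0+s}|a^\pm-1|\le\de h+C\ep$, we have
\[
r^\pm(t)=r^\pm(t_0)\mp c(t-t_0)+\mathcal O(\de h)\,.
\]
We take $r^-(t_0)=2h-2\de h$ and $r^+(t_0+s)=2h+2\de h$. Both radii then stay in $[3h/2,(R-1)h]$.

We check \eqref{strict}, omitting the superscripts. Where $\varrho\notin(h,Rh)$ we have $|\xi|\ge1/(2h)$. There either $W=0$, or $\Pi'$ and $\Pi''$ are exponentially small. Thus \eqref{rho} and \eqref{Pi} give, everywhere on $\{W>0\}$,
\[
\Hh[W]=\ep a'\Pi-a(ca\pm\de)\Pi'-a^2\big(k\Pi\Pi''+(\Pi')^2\big)-F(a\Pi)+\mathcal O(\omega(h))\,.
\]
By \eqref{wave} this equals
\[
\ep a'\Pi\pm a\de|\Pi'|+ka\Pi\big[(1-U)(a-1)+U(a^{1/k}-1)\big]+\mathcal O(\omega(h))\,.
\]
Now $\pm(a-1)\ge\de$ and $\ep|a'|\le\lambda|a-1|$. Hence, by \eqref{lambda} and \eqref{Pi},
\[
\pm\Hh[W]\ge a_0\de|\Pi'|+\lambda\de\Pi-C\omega(h)\ge\de/C\,.
\]
On the other hand $\mathcal R[W]\le C$ and $\pm\partial_\nu W\ge0$. Also $|\{0<W<\sigma\}|=\mathcal O(\sigma)$, because $\Pi'(0^-)\ne0$ and $|\n\varrho|\ge1/2$ near $\{\varrho=r\}$. So $\T W^+$ is a super-solution and $\T W^-$ a sub-solution.

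It remains to compare the data. Recall that $\varrho_0=|x-X|+\mathcal O(h^2)$ when $|x-X|\le Ch$. Note also that $U(\xi)\ge1-\de$ when $\xi\le-\de h/\ep=-(\ln\ep)^2$.

In case $(i)$, $\T W^-(t_0)$ is at most $\mu_0$ and vanishes outside $B(X(t_0),2h)$. Thus $u\ge\T W^-$. At time $t_0+s$ we have $a^-\ge1-2\de$, and $\xi^-\le-(\ln\ep)^2$ on the ball with center $X(t_0+s)$ and radius $r^--2\de h$. This proves $(i)$.

In case $(ii)$, take $C_1$ so large that $2h+cs+C_1\de h\ge r^+(t_0)+2\de h$. Outside the ball where $u(t_0)$ is assumed to vanish, we then have $\xi^+\le-(\ln\ep)^2$, and so $\T W^+(t_0)\ge M$. Thus $u\le\T W^+$, and $W^+(t_0+s)$ vanishes on $B(X(t_0+s),2h)$.
\end{proof}

\subsection{Iteration}

\begin{prop}[The solution follows the front of its drift]\label{prop:given}
Let $K$ be the front of $b$ issued from $K_0$, with $\Phi$ and $\theta$ as in Lemma \ref{lem:theta}. There are $C,\alpha>0$, independent of $q$ and $\tau$, such that the following holds for $t\le T$, with $\sigma_\ep:=C(\ep+\ell_\ep)^\alpha\ge\de$.
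\begin{enumerate}
\item[(i)] Every point of $\supp u(t)$ is within $\sigma_\ep$ of $K_t$.
\item[(ii)] If $t\ge2h$, every point of $K_t$ is within $\sigma_\ep$ of $\supp u(t)$.
\item[(iii)] If $\theta(y)\le t-\sigma_\ep$, then $|u(t)-1|\le C\de$ on $B(\Phi_t(y),2h)$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Say that $x\in\ombar$ is \emph{active} at time $s$ if $B(x,2h)$ meets $\supp u(s)$. Divide $[0,t]$ into at most $T/h+1$ intervals $[t_i,t_{i+1}]$ of lengths $s_i\le h$. Let $D_i$ be the supremum of the distances to $K_{t_i}$ of the points active at time $t_i$. Then $D_0\le2h$.

Let $x$ be active at time $t_{i+1}$, and let $X$ be an integral curve with $X(t_{i+1})=x$. By Lemma \ref{lem:step} $(ii)$, some $y\in\supp u(t_i)$ satisfies $|y-X(t_i)|<2h+cs_i+C_1\de h$. Apply \eqref{move} with $l=cs_i+(C_1+1)\de h$. We find $x'\in\ombar$ with $|x'-X(t_i)|\le l$ and $|x'-y|<2h$. This point is active at time $t_i$, so
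\[
\dist(X(t_i),K_{t_i})\le D_i+cs_i+C\de h\,.
\]
During the step, $\dist(X(s),K_s)\le D_i+Ch\le D_i+\de$. By Lemma \ref{lem:pursuit}, the derivative of this distance is at most $-c+C\omega(D_i+\de)$ wherever the distance is positive. Whether or not it vanishes during the step, we obtain
\[
D_{i+1}\le D_i+Ch\,\omega(D_i+\de)\,.
\]
Osgood's lemma gives $D_i\le C\de^\alpha$. Points of the support are active, so $(i)$ follows.

$(ii)$ and $(iii)$. Let $y\in\ombar$ and $t'\ge\max(\theta(y),2h)$, and assume that $t=t'$ or $t\ge t'+h$. Let $Y$ be an admissible path on $[0,t']$ from $K_0$ to $\Phi_{t'}(y)$, continued by $Y(s)=\Phi_s(y)$ for $s\ge t'$. Divide $[h,t']$ and $[t',t]$ into intervals $[t_i,t_{i+1}]$ of lengths $s_i\in[h/2,h]$, with $t_0=h$. On each of them $|Y'-b(s,Y)|\le c_i$, where $c_i=c$ before $t'$ and $c_i=c/4$ after $t'$.

We construct points $x_i\in\ombar$ such that $u(t_i)\ge\mu_0$ on $B(x_i,2h)$, and we now set $D_i:=|x_i-Y(t_i)|$. By \eqref{ell} and Lemma \ref{lem:gen}, there is such a point $x_0$ with $D_0\le\ell_\ep+Ch$. Given $x_i$, follow an integral curve $X$ from $(t_i,x_i)$. Then
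\[
|X-Y|(t_{i+1})\le D_i+c_is_i+Ls_i\,\omega(D_i+\de)\,.
\]
Let $x_{i+1}$ be obtained from \eqref{move} by moving from $X(t_{i+1})$ toward $Y(t_{i+1})$, with $l=cs_i-C_1\de h$. By Lemma \ref{lem:step} $(i)$, $u(t_{i+1})\ge1-C_1\de\ge\mu_0$ on $B(x_{i+1},2h)$. Moreover
\[
D_{i+1}\le\Big(D_i+s_i\big[c_i-c+C\omega(D_i+\de)\big]\Big)_+\,.
\]
Up to time $t'$, Osgood's lemma gives $D_i\le\bar D:=C(\ell_\ep+\de)^\alpha$. The choice $t'=t$ proves $(ii)$.

After time $t'$ we have $D_{i+1}\le(D_i-cs_i/2)_+$, since $\bar D$ is small. Take $t'=\max(\theta(y),2h)$ and $\sigma_\ep\ge3h+2\bar D/c$. If $\theta(y)\le t-\sigma_\ep$, the last point $x_i$ is then $\Phi_t(y)$. This gives the lower bound in $(iii)$. The upper bound is \eqref{upper}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Solutions exist by Lemma \ref{lem:exist}. Let $(\ue,\ve)$ be any of them. Since $\ue\le M$, Proposition \ref{prop:given} applies to $\ue$, with the drift $b^\ep:=b_{\tau_\ep}[\ue]$. Let $K^\ep$ be the front of $b^\ep$ issued from $K_0$, and let $\Phi^\ep$, $\theta^\ep$ be the associated flow and arrival time.

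We first show that $K^\ep$ almost solves $\Pz$. By Proposition \ref{prop:given}, $|\ue-\one_{K^\ep}|\le C\de$ outside the two sets
\[
\{(t,x):\,0<\dist(x,K^\ep_t)\le\sigma_\ep\}\,,\qquad\{(t,\Phi^\ep_t(y)):\,0\le t-\theta^\ep(y)<\sigma_\ep\}\,.
\]
Both have measure at most $C\sigma_\ep$ in $Q_T$, the first one by \eqref{volume}. Hence
\begin{equation}\label{L1}
\|\ue-\one_{K^\ep}\|_{L^1(Q_T)}\le C\sigma_\ep\,.
\end{equation}
The indicator function of any front satisfies \eqref{transl}, by \eqref{lipK} and \eqref{volume}. Therefore \eqref{holder} gives
\[
\|b^\ep-b_\tau[\one_{K^\ep}]\|_*\le C(\sigma_\ep+|\tau_\ep-\tau|)^{\frac1{2N}}\,.
\]
Proposition \ref{prop:stab} now yields
\begin{equation}\label{close}
d_\ep:=\sup_{t\le T}d_H(K^\ep_t,K_t)\le C(\ep+\ell_\ep+|\tau_\ep-\tau|)^\alpha\,.
\end{equation}

The first estimate in \eqref{result2} follows from \eqref{close} and Proposition \ref{prop:given} $(i)$, $(ii)$. By \eqref{L1} and \eqref{volume}, $\|\ue-\one_K\|_{L^1(Q_T)}\le C(\sigma_\ep+d_\ep)$. The second estimate then follows from \eqref{holder}.

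To prove \eqref{result}, choose the constants so that $\rho_\ep$ exceeds a large multiple of $\sigma_\ep+d_\ep$. Let $(t,x)\notin\mathcal N_{\rho_\ep}(\Gamma)$, with $t\le T$. The points of $[0,\infty)\times\ombar$ within $\rho_\ep/C$ of $(t,x)$ can be joined to it without meeting $\Gamma$. So they are all outside $K$, or all in $K\setminus\Gamma$.

In the first case $\dist(x,K^\ep_t)\ge\rho_\ep/C-d_\ep>\sigma_\ep$, and $\ue(t)$ vanishes near $x$.

In the second case none of these points has time coordinate $0$, so $t>\rho_\ep/C$. Write $x=\Phi^\ep_t(y)$. For $s=t-\rho_\ep/C'$, with $C'$ large enough, we have $\Phi^\ep_s(y)\in K_s$. By \eqref{theta},
\[
\theta^\ep(y)\le s+Cd_\ep\le t-\sigma_\ep\,.
\]
Proposition \ref{prop:given} $(iii)$ gives $|\ue(t)-1|\le C\de\le\rho_\ep$ near $x$. The theorem is proved.\qed

\section{Proof of Theorem \ref{th:bistable}}\label{s:bistable}

Assume \eqref{MT}. Let $\ell_\ep$ be the infimum of the numbers $\ell>0$ with the two following properties:
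\begin{itemize}
\item each point of $K_0$ is within $\ell$ of some $y\in\ombar$ such that $u_0\ge a_*+2\de$ on $B(y,6h)$;
\item $u_0\le a_*-2\de$ at all points at distance at least $\ell$ from $K_0$.
\end{itemize}
By compactness $\ell_\ep\to0$. If $u_0$ is $C^1$ and $\{u_0=a_*\}$ is a regular level set contained in $\om$, then $\ell_\ep=\mathcal O(\de)$.

Section \ref{s:limit} only uses $c>0$. Since $m=1$, Lemma \ref{lem:comp} holds for functions of either sign. It remains to replace the barriers. The wave is now $U(\xi)=(1+e^{\xi/\sqrt2})^{-1}$. It satisfies
\[
U''+cU'+f(U)=0\,,\qquad U'=-U(1-U)/\sqrt2\,,\qquad|U''|\le|U'|\,.
\]

\vskip4pt\noindent{\bf The change of unknown.}
With $z$ as in \eqref{z}, set
\[
\T W:=We^{-z/(1-\ep\tau)}\,,\qquad\Hh[W]:=\ep(W_t+b\cdot\n W)-\ep^2\Delta W-f(W)\,.
\]
In $\mathcal L[\T W]$, the coefficient of $\T W\,\Delta\psi$ is $1+\frac{\ep\tau-1}{1-\ep\tau}=0$. If $W$ and $\ep\n W$ are bounded, we thus have
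\[
\ep\,e^{z/(1-\ep\tau)}\mathcal L[\T W]=\Hh[W]+\mathcal O(h)\,.
\]
So $\T W$ is a super-solution (sign $+$) or a sub-solution (sign $-$) as soon as $\pm\Hh[W]\ge\de/C$ and $\pm\partial_\nu W\ge0$. The choice $W=1+\de+\|u_0\|_\infty e^{-t/(4\ep)}$ gives \eqref{upper}, with $M:=2(2+\|u_0\|_\infty)$. Lemma \ref{lem:exist} follows as before.

\vskip4pt\noindent{\bf Emergence.}
Let $t^\ep:=\de h=\ep(\ln\ep)^2$. Let $a^\pm(t)$ solve $\ep a'=f(a)/2$ with $a^\pm(0)=a_*\mp\de$. We stop $a^+$ when it reaches $\de$, and $a^-$ when it reaches $1-\de$. This happens in a time $\mathcal O(\ep|\ln\ep|)$, hence before $t^\ep$. At all times $\mp f(a^\pm)\ge\de/C$. On $[0,t^\ep]$ put
\[
W^\pm:=a^\pm(t)\pm2M(1-U(\xi))\,,\qquad\xi:=(\varrho-5h+V_0t)/\ep\,.
\]
By \eqref{rho}, $\pm\partial_\nu W^\pm\ge0$ and
\[
\pm\Hh[W^\pm]\ge-\tfrac12|f(a^\pm)|\mp f(W^\pm)+2M(V_0-2)|U'|\,.
\]
Where $U\ge1/2$, we have $\mp f(W^\pm)\ge|f(a^\pm)|-C|U'|$. Where $U\le1/2$, we have $W^+\ge2$ and $W^-\le-1$, so $\mp f(W^\pm)\ge1\ge|f(a^\pm)|$. For a large constant $V_0$ it follows that $\pm\Hh[W^\pm]\ge\de/C$.

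At $t=0$ we have $\T W^-\le0$ and $\T W^+\ge\|u_0\|_\infty$ outside $B(X(0),6h)$. At $t=t^\ep$ we have $\xi\le-1/h$ on $B(X(t^\ep),2h)$. By comparison,
\begin{equation}\label{genbis}
\begin{aligned}
u_0\ge a_*+2\de\text{ on }B(X(0),6h)\ &\Longrightarrow\ u(t^\ep)\ge1-2\de\text{ on }B(X(t^\ep),2h)\,,\\
u_0\le a_*-2\de\text{ on }B(X(0),6h)\ &\Longrightarrow\ u(t^\ep)\le2\de\text{ on }B(X(t^\ep),2h)\,.
\end{aligned}
\end{equation}

\vskip4pt\noindent{\bf One step.}
Choose $p_0,\lambda>0$ such that $f'\le-2\lambda$ within $3p_0$ of $0$ and of $1$. For $t_0\ge t^\ep$ we use the barriers of \cite{FM},
\[
W^\pm:=U(\xi^\pm)\pm p(t)\,,\qquad p:=\de+p_0e^{-\lambda(t-t_0)/\ep}\,,\qquad(r^\pm)'=\mp(c\pm C_2p)\,.
\]
Here $\xi^\pm$, $r^-(t_0)$ and $r^+(t_0+s)$ are as in the proof of Lemma \ref{lem:step}. By \eqref{rho} and the exponential decay of $U'$ and $U''$,
\[
\pm\Hh[W^\pm]=\ep p'+C_2p|U'|\mp\big(f(U\pm p)-f(U)\big)+\mathcal O(\omega(h))\,.
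\]
We have $\ep p'\ge-\lambda p$. Where $U$ is within $p_0$ of $0$ or $1$, the third term is at least $2\lambda p$. Elsewhere it is at least $-Cp$, and $|U'|\ge1/C$. For $C_2$ large we obtain $\pm\Hh[W^\pm]\ge\lambda\de/2$.

At time $t_0$, $W^-\le1-p_0$ everywhere, and $W^-<0$ outside $B(X(t_0),2h)$. Likewise $W^+\ge p_0$ everywhere, and $W^+\ge1+p_0$ outside the ball of radius $r^+(t_0)+2\de h$, while $u(t_0)\le1+C\de$ by \eqref{upper}. Hence Lemma \ref{lem:step} $(i)$ holds with $\mu_0=1-p_0/2$. Part $(ii)$ holds with $u\le p_0/2$ as hypothesis and $u\le C_1\de$ as conclusion, in place of $u=0$. We may assume $C_1\ge2$.

\vskip4pt\noindent{\bf Conclusion.}
Run both iterations in the proof of Proposition \ref{prop:given} from the time $t^\ep$, with $\supp u(t)$ replaced by $\supp(u(t)-C_1\de)_+$. By \eqref{genbis}, both start with $D_0\le\ell_\ep+Ch$, and the recursions are unchanged. We obtain assertion $(iii)$ of that proposition, and $u(t)\le C_1\de$ at distance more than $\sigma_\ep$ from $K_t$ when $t\ge t^\ep$. The times $t<t^\ep$ contribute $\mathcal O(\de h)$ to \eqref{L1}. The argument of Section \ref{s:proof} then gives \eqref{close}, the estimate on $\ve-v$, and the stated form of \eqref{result}.\qed

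\end{document}
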